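# Quenched large deviations for diffusions in Gaussian drifts: general shear flows and their superpositions.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a Brownian motion with a stationary, incompressible Gaussian drift. We study the large deviations of $X_T/(T\sqrt{\log T})$ for almost every drift. For shear flows in any dimension, assuming only what is needed to define $X$, we give a necessary and sufficient condition for the large deviations principle. Every mixing field satisfies it, with an explicit rate function, and some smooth ergodic fields do not. We then leave the class of shear flows, and prove the principle for sums of shears in different directions and of a general incompressible flow with decaying correlations.

*Keywords.* Large deviations. Random drift. Gaussian fields.

## 1. Introduction.

Consider a particle which diffuses in a steady random flow,
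$$X_t=W_t+\int_0^tV(X_s)\,ds. \tag{1}$$
Here $V$ is a centered stationary Gaussian field with $\operatorname{div}V=0$, and $W$ is an independent Brownian motion. At a cost exponential in $T$, the particle can reach places where the velocity is of order $\sqrt{\log T}$. We ask for the probability, given $V$, that it travels a distance of order $T\sqrt{\log T}$.

A **shear flow** on $\mathbb R^d\times\mathbb R^k$ is a field $V(x_1,x_2)=(0,v(x_1))$. The first coordinate of $X$ is then a Brownian motion $B$, and the question concerns
$$Y_T=\frac1{T\sqrt{\log T}}\int_0^Tv(B_s)\,ds .$$
Asselah and Castell [4] answered it for $d=k=1$, when $v$ has a spectral density with a finite moment of positive order. They showed that almost surely $Y_T$ satisfies a large deviations principle at speed $T$. If $K$ is the covariance of $v$, the rate function is the Legendre transform of
$$\alpha\mapsto\sup\Big\{|\alpha|\sqrt{2(K\star f^2,f^2)}-\tfrac12\|f'\|_2^2:\ \|f\|_2=1\Big\}. \tag{2}$$
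They also remark that their method extends to higher dimensions, provided the flow remains a shear.

The annealed problem is treated in [7], bounded sceneries in [5], and moderate deviations for Gaussian shear flows in [6]. Chen [8] obtained the almost sure growth of $E\exp\int_0^Tv(B_s)ds$ for several distribution-valued Gaussian fields. The general quenched principles of [13, 3] need no shear structure, but they concern the scale $X_T/T$.

We improve the theorem of [4] in three respects.

* *Regularity.* We only need the condition under which $\int_0^Tv(B_s)ds$ exists. The field may be a distribution, and $d,k$ are arbitrary.
* *Decorrelation.* The analogue of (2) holds as soon as the sets where the covariance is not small have subpolynomial volume growth (Theorem 1). No polynomial growth bound is sufficient (Proposition 3). Without any decorrelation assumption, we determine exactly when the principle holds (Theorem 2).
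* *Shear structure.* We prove the principle for flows in which no coordinate of $X$ need be autonomous (Theorem 4). These include the Gaussian analogue of the randomly oriented Manhattan lattice [15].

For shear flows we follow the scheme of [4]. The upper bound rests on the localization of a principal eigenvalue, as in [12]. The lower bound uses the idea, due to [4], of sharing time between several profiles of the field. As in [8], a Gaussian comparison inequality replaces the finite range decomposition.

Theorem 4 requires two further arguments. For the upper bound, the principal eigenvalue is too large, since it counts isolated peaks and crossings of channels, which cannot carry the particle far. We replace $\alpha\cdot x$ by a function which is flat at such places. For the lower bound, the particle must stay in a channel despite a transverse drift, and cancelling this drift would cost a multiple of $T$. We show that the fast motion along the channel averages it out. To do so we construct an explicit change of drift with a known invariant density, in the spirit of [13].

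Two limitations should be noted. The criterion of Theorem 2 is deterministic, but it involves expected maxima of the field and is not a closed formula in the covariance. For flows other than shears, we obtain sufficient conditions only.

Section 2 contains the statements, and Section 3 the facts on the field. Upper bounds are proved in Section 4 and lower bounds in Section 5, for continuous fields. Section 6 removes the continuity assumption for shear flows. Section 7 gives the counterexamples.

## 2. Notations and results.

We write
$$a=a_T=\sqrt{\log T},\qquad w=T/\log^2T,$$
and $T'$ is the power of $2$ such that $T\le T'<2T$. The open cube of half-side $r$ centered at $0$ is $Q_r$, in any dimension. The open ball of radius $r$ in $\mathbb R^d$ is $D_r$. We fix a smooth even probability density $\kappa$ supported in the unit ball, and $\kappa_\delta$ is its rescaling to radius $\delta$. We set
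$$\mathcal F=\{f\in C_c^\infty:\|f\|_2=1\},\qquad \mathcal E(f)=\tfrac12\|\nabla f\|_2^2 .$$
A superscript $*$ denotes the Legendre transform.

The law of the field is $\nu$, with expectation $\langle\cdot\rangle$. Given the field, $P_x$ is the law of the motion started at $x$, and $\tau_O$ is its exit time from $O$. All large deviations principles are at speed $T$. Events are *negligible* if $\frac1T\log$ of their probability tends to $-\infty$. Constants $C,c$ never depend on $T$.

### 2.1 The Gaussian field.

Let $v$ be a centered stationary Gaussian tempered distribution on $\mathbb R^d$, with values in $\mathbb R^k$. For $\varphi$ in the Schwartz space $\mathcal S=\mathcal S(\mathbb R^d;\mathbb R^k)$, put
$$v_\varphi(z)=(v,\varphi(\cdot-z)),\qquad K_\varphi(z)=\langle v_\varphi(z)v_\varphi(0)\rangle,\qquad \sigma(\varphi)=K_\varphi(0)^{1/2}.$$
Let $\mu$ be the trace of the spectral measure, so that $\sigma(\varphi)^2\le\int|\hat\varphi|^2d\mu$. Our standing assumption is Dalang's condition [9],
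$$\int\frac{\mu(d\xi)}{1+|\xi|^2}<\infty. \tag{D}$$
It holds for every field with a continuous covariance, and for white noise on the line. Under (D), the integral $\int_0^tv\star\kappa_\delta(B_s)ds$ converges in $L^2(\nu\otimes P_0)$ as $\delta\to0$. We define $Y_T$ through the version (17) of this limit, which is the usual integral when $v$ is continuous.

For a continuous covariance function $K$, scalar or matrix valued, let
$$N_K(\gamma,\ell)=\operatorname{Leb}\{x\in Q_\ell:|K(x)|>\gamma\}.$$
We call $K$ **sparse** if $N_K(\gamma,\ell)=O(\ell^\eta)$ as $\ell\to\infty$, for all $\gamma,\eta>0$. We call $v$ sparse if every $K_\varphi$ is. Mixing fields are sparse, since $K_\varphi\to0$ at infinity. In particular, all fields with a spectral density are sparse.

By uniform continuity of $K$,
$$\{|K|>2\gamma\}\cap Q_\ell\ \text{ meets at most }\ C_\gamma N_K(\gamma,\ell+1)\ \text{ cubes of the unit grid.} \tag{3}$$
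If $v$ has a continuous covariance $K$, then $K_\varphi$ is a convolution of $K$ with an integrable kernel. Hence, for each $\varphi$ and $\gamma$, there are $\gamma'>0$ and $C$ such that
$$N_{K_\varphi}(\gamma,\ell)\le CN_K(\gamma',\ell+C). \tag{4}$$
Thus $v$ is sparse whenever $K$ is.

### 2.2 The large deviations principle for shear flows.

For $\alpha\in\mathbb R^k$, define
$$\Lambda(\alpha)=\sup_{f\in\mathcal F}\big\{\sqrt{2d}\,\sigma(\alpha f^2)-\mathcal E(f)\big\}. \tag{5}$$

**Theorem 1.** *Assume (D), and that $v$ is sparse. Then $\mathcal J=\Lambda^*$ has compact level sets and, $\nu$-a.s., for every Borel set $A\subset\mathbb R^k$,*
$$-\inf_{A^\circ}\mathcal J\le\liminf_{T\to\infty}\frac1T\log P_0[Y_T\in A]\le\limsup_{T\to\infty}\frac1T\log P_0[Y_T\in A]\le-\inf_{\bar A}\mathcal J .$$

For $d=k=1$ and a continuous covariance, (5) is (2). For white noise on the line, the sharp inequality $\|f\|_4^4\le3^{-1/2}\|f\|_2^3\|f'\|_2$ gives $\mathcal J(y)=3y^4/8$. This is dual to the constant in [8, Theorem 1.4].

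For an arbitrary field, introduce the deterministic quantities
$$m_T(\varphi)=\frac1a\Big\langle\max_{z\in\mathbb Z^d\cap Q_T}v_\varphi(z)\Big\rangle,\qquad \Lambda_T(\alpha)=\sup_{f\in\mathcal F}\big\{m_T(\alpha f^2)-\mathcal E(f)\big\}.$$

**Theorem 2.** *Assume only (D). The following holds $\nu$-a.s., simultaneously for all sequences $T_n\to\infty$. The variables $Y_{T_n}$ satisfy a large deviations principle if and only if $\Lambda_{T_n}$ converges pointwise. The rate function is then $(\lim\Lambda_{T_n})^*$.*

Both theorems also hold for $X_{2,T}/(Ta)$, because $\{|W_T|>\epsilon Ta\}$ is negligible. The assumptions of Theorem 1 are sharp in the following sense.

**Proposition 3.**

1. *If (D) fails, the variables $\int_0^1v\star\kappa_\delta(B_s)ds$ are not tight under $\nu\otimes P_0$ as $\delta\to0$.*
2. *Let $d=k=1$ and $0<\eta<1$. There is an ergodic field with smooth paths, and with $N_K(\gamma,\ell)=O(\ell^\eta)$ for all $\gamma>0$, such that $\nu$-a.s. $Y_T$ satisfies no large deviations principle.*

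### 2.3 Beyond shear flows.

Let $(e_j)_{j\ge1}$ be a finite or countable family of pairwise non-parallel unit vectors in $\mathbb R^{d+1}$. Let $\pi_j$ be the orthogonal projection on $e_j^\perp$, which we identify with $\mathbb R^d$. Consider
$$V(x)=V_0(x)+\sum_{j\ge1}v_j(\pi_jx)\,e_j . \tag{6}$$
The fields $V_0,v_1,v_2,\dots$ are independent, centered, stationary and Gaussian, with covariances $K_0,K_1,K_2,\dots$. The $v_j$ are scalar and nonzero, $\operatorname{div}V_0=0$, and the series converges in $L^2(\nu)$.

We assume that $V$ has continuous paths. By Gaussian comparison, so do all the terms in (6). Since $V$ grows sublinearly, (1) has a unique weak solution.

In the plane, *every* continuous centered stationary incompressible Gaussian field has the form (6). Indeed, its spectral measure charges at most countably many sets $e^\perp\setminus\{0\}$, and by incompressibility each of them contributes a shear in the direction $e$.

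Let $\Lambda^{(j)}$ be the function (5) associated with $v_j$, and set
$$\bar\Lambda(\alpha)=\sup_{j\ge1}\Lambda^{(j)}(\alpha\cdot e_j),\qquad\alpha\in\mathbb R^{d+1},$$
with $\bar\Lambda=0$ if the family is empty. This function is even, convex and Lipschitz, and $\bar\Lambda(0)=0$.

**Theorem 4.** *Assume that $K_j$ is sparse for each $j\ge1$, and that $N_{K_0}(\gamma,\ell)=o(\ell)$ for each $\gamma>0$. Then, $\nu$-a.s., $X_T/(T\sqrt{\log T})$ satisfies under $P_0$ the full large deviations principle with rate function $\bar\Lambda^*$.*

The assumptions hold if each of $K_0,K_1,\dots$ tends to $0$ at infinity, however slowly. The rate function does not depend on $V_0$, whatever its strength. One cannot replace $o(\ell)$ by $O(\ell)$, since $V_0$ could then be one more shear.

## 3. Almost sure behavior of the field.

We use the Sudakov–Fernique inequality and Gaussian concentration [2]. If $Z$ is the a.s. finite supremum of a centered Gaussian family with variances at most $\varsigma^2$, then
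$$\nu[|Z-\langle Z\rangle|>t]\le2e^{-t^2/2\varsigma^2}. \tag{7}$$
If $Z_1,\dots,Z_n$ are such suprema with a common mean, then
$$\langle\max_iZ_i\rangle\le\langle Z_1\rangle+\varsigma\sqrt{2\log n}. \tag{8}$$
By stationarity and (8), $m_T$ is a translation invariant seminorm on $\mathcal S$, and $m_T\le(\sqrt{2d}+o(1))\sigma$.

We also use the IMS localization formula. For $r\ge4$, take a smooth partition $\sum_{z}\chi_z^2=1$, indexed by the integer lattice, with $\chi_z$ supported in $z+Q_r$ and $\sum_z|\nabla\chi_z|^2\le C/r^2$. For $f\in\mathcal F$, normalizing the functions $\chi_zf$ gives
$$f^2=\sum_zc_zf_z^2,\qquad\sum_zc_z=1,\qquad\sum_zc_z\mathcal E(f_z)\le\mathcal E(f)+C/r^2, \tag{9}$$
where $c_z\ge0$ and $f_z\in\mathcal F$ is supported in $z+Q_r$.

### 3.1 Profiles.

**Lemma 5.** *Let $G$ be a centered stationary Gaussian field with continuous paths. Then $\nu$-a.s.*
$$\limsup_{T\to\infty}\frac1a\sup_{Q_{T^3}}|G|\le C\langle|G(0)|^2\rangle^{1/2}, \tag{10}$$
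*where $C$ depends only on the dimension. Moreover, $\nu$-a.s., for all $T_n\to\infty$ and $x_n\in Q_{T_n^2}$, the sequence $G(x_n+\cdot)/a_{T_n}$ has a subsequence which converges locally uniformly and in the sense of tempered distributions.*

The limits will be called *profiles* of $G$.

**Proof.** For (10), apply (7) on unit cubes, then a union bound and the Borel–Cantelli lemma along powers of $2$.

Next apply (10) to $G-G\star\kappa_\delta$ and to $\nabla(G\star\kappa_\delta)$, for rational $\delta$. The variance of the first field tends to $0$ with $\delta$, so Ascoli's theorem gives a locally uniformly convergent subsequence. By (10), $|G(x_n+x)|/a_{T_n}$ is bounded by a random multiple of $1+|x|$. Dominated convergence gives the last assertion. ∎

**Lemma 6.** *Let $G$ be as above and scalar, with covariance $K$, and let $\epsilon>0$. There are $\gamma>0$ and $C$ such that, $\nu$-a.s., for each $\ell\ge1$, for all large $T$ and all $x\in Q_{T^2}$, the set $\{|G|>\epsilon a\}\cap(x+Q_\ell)$ can be covered by $CN_K(\gamma,3\ell)$ unit cubes.*

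**Proof.** We may assume $K(0)>0$. By Lemma 5, it is enough to cover $A=\{|u|\ge\epsilon/2\}\cap Q_\ell$ for each profile $u$. Apply (10) to the fields $\sum_i\pm G(x_i+\cdot)$ with rational $x_i$. By continuity we get, for all $x_1,\dots,x_n$,
$$\Big(\sum_i|u(x_i)|\Big)^2\le C\sum_{i,l}|K(x_i-x_l)| .$$
Suppose that $x_i\in A$, and that $|K(x_i-x_l)|\le2\gamma$ for $i\ne l$. Then $n^2\epsilon^2/4\le C(nK(0)+2\gamma n^2)$. For small $\gamma<K(0)/2$, this bounds $n$ independently of $u$ and $\ell$.

Take a maximal such family. The sets $x_i+(\{|K|>2\gamma\}\cap Q_{2\ell})$ cover $A$, and (3) concludes. ∎

### 3.2 Maxima.

**Lemma 7.**

1. *If $v$ is sparse, then $m_T\to\sqrt{2d}\,\sigma$ pointwise. Moreover, for $\varphi\in\mathcal S$ and $\epsilon>0$, there is $c>0$ such that, for large $T$,*
$$\nu\Big[\max_Sv_\varphi\le(\sqrt{2d}\,\sigma(\varphi)-\epsilon)a\Big]\le T^{-c}$$
*for all $S\subset\mathbb Z^d$ contained in a translate of $Q_T$ with $|S|\ge T^d/\log^{3d}T$.*
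2. *If $v$ has continuous paths, then $\nu$-a.s., for all $\varphi\in\mathcal S$, the maxima of $v_\varphi/a$ over $\mathbb Z^d\cap Q_w$ and over $\mathbb Z^d\cap Q_{T\log T}$ both equal $m_T(\varphi)+o(1)$.*

**Proof of 1.** We may assume $\sigma(\varphi)>0$. Let $0<2\gamma<\sigma(\varphi)^2$. By (3), each $v_\varphi(z)$, $z\in S$, has covariance larger than $2\gamma$ with at most $CN_{K_\varphi}(\gamma,3T)=T^{o(1)}$ of the others. A greedy choice therefore gives $T^{d-o(1)}$ points of $S$ with pairwise covariances at most $2\gamma$. Comparing with independent variables of variance $\sigma(\varphi)^2-2\gamma$, we obtain
$$\langle\max_Sv_\varphi\rangle\ge\Big(\sqrt{2d(\sigma(\varphi)^2-2\gamma)}-o(1)\Big)a .$$
Take $\gamma$ small and use (7).

**Proof of 2.** Both maxima of $v_\varphi$, and the one defining $m_T$, lie between the maxima over the lattice points of $Q_{T'/\log^3T'}$ and of $Q_{T'\log T'}$. The second set is covered by $(\log T')^C$ translates of the first. By (8), the means of these two extreme maxima differ by $o(a)$. By (7) and Borel–Cantelli, each of them is a.s. within $o(a)$ of its mean.

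This proves the claim on a countable dense subset of $\mathcal S$. It extends to $\mathcal S$, because (10) bounds $\sup_{Q_{T^2}}|v_\varphi|/a$ by a random multiple of $\int(1+|x|)|\varphi|$. ∎

For a pointwise limit $m$ of the seminorms $m_T$, put
$$\Lambda_m(\alpha)=\sup_{f\in\mathcal F}\{m(\alpha f^2)-\mathcal E(f)\}.$$

**Lemma 8.** *Assume (D). Every sequence $T_n\to\infty$ has a subsequence along which $m_T$ converges pointwise. If $m_T\to m$ along a sequence, then $\Lambda_m$ is finite and convex, and $\Lambda_T\to\Lambda_m$ along that sequence.*

**Proof.** The $m_T$ are uniformly Lipschitz for the separable seminorm $\sigma$, which gives the first assertion. For $f\in\mathcal F$, an integration by parts yields
$$|\widehat{f^2}(\xi)|\le\min\big(1,\,2\|\nabla f\|_2/|\xi|\big). \tag{11}$$
By (D), $\sigma(\alpha f^2)\le C|\alpha|(1+\|\nabla f\|_2)$. Hence $\Lambda_m$ is finite. It is convex as a supremum of convex functions.

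By (9), subadditivity and translation invariance, restricting $f$ to have support in $Q_r$ changes $\Lambda_T(\alpha)$ and $\Lambda_m(\alpha)$ by at most $C/r^2$. We may then also impose $\mathcal E(f)\le C_{\alpha,r}$. The resulting set of functions $\alpha f^2$ is totally bounded for $\sigma$. Indeed, Rellich's theorem handles bounded frequencies, while (11) and (D) make the others uniformly small. So $m_T\to m$ uniformly on this set, and we let $r\to\infty$. ∎

Our results on shear flows reduce to the following statement.

**Proposition 9.** *Assume (D). Then $\nu$-a.s., along every sequence for which $m_T\to m$, the variables $Y_T$ satisfy the full large deviations principle with rate function $\Lambda_m^*$.*

**Proof of Theorems 1 and 2.** Theorem 1 follows from Proposition 9 and Lemma 7.1. The level sets of $\Lambda^*$ are compact because $\Lambda$ is finite.

Suppose that $\Lambda_{T_n}$ converges. By Lemma 8, each subsequence has a further subsequence along which the principle holds with rate $(\lim\Lambda_{T_n})^*$. It therefore holds along $T_n$.

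Conversely, suppose that a principle holds along $T_n$. By uniqueness of rate functions, all limit points $m$ give the same $\Lambda_m^*$, hence the same $\Lambda_m$. By Lemma 8, $\Lambda_{T_n}$ converges. ∎

## 4. Proof of the upper bounds.

### 4.1 Spectral estimates.

For a cube $O$ and a bounded function $q$, let
$$\lambda(q,O)=\sup\{(q,f^2)-\mathcal E(f):f\in\mathcal F,\ \operatorname{supp}f\subset O\}.$$
By (9),
$$\lambda(q,O)\le\max_z\lambda(q,z+Q_r)+C/r^2, \tag{12}$$
where $z$ runs over the lattice points such that $z+Q_r$ meets $O$.

Suppose that $X$ solves (1) with $|V|\le Ca$ on $O$. Let $Z$ be its Girsanov density with respect to Wiener measure, up to time $t\wedge\tau_O$. For every real $\beta$, the Wiener expectation satisfies
$$E^W[Z^\beta]\le e^{C_\beta a^2t}. \tag{13}$$

**Lemma 10.** *Let $O$ be a cube with $Q_1\subset O\subset Q_{T^2}$. Let $V$ be continuous and divergence free, with $|V|\le Ca$ and $|q|\le C$ on $O$. Then*
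$$E_0\Big[e^{\int_0^Tq(X_s)ds};\ \tau_O>T\Big]\le T^{C'}e^{T\lambda(q,O)} .$$

**Proof.** Let $\mathcal T_t$ be the Dirichlet semigroup of $\frac12\Delta+V\cdot\nabla+q$ on $O$. Since $\int fV\cdot\nabla f=0$ for $f\in H^1_0(O)$, its norm on $L^2(O)$ is at most $e^{t\lambda(q,O)}$. By (13) and the Cauchy–Schwarz inequality, $|\mathcal T_1g(0)|\le T^C\|g\|_2$. Take $g=\mathcal T_{T-1}1$, and note that $\lambda(q,O)$ is bounded. ∎

**Lemma 11.** *Let $v$ have continuous paths. Then $\nu$-a.s., along every sequence for which $m_T\to m$, and for each $R>0$,*
$$\lambda(\alpha\cdot v/a,\,Q_{RTa})\le\Lambda_m(\alpha)+o(1),$$
*uniformly for bounded $\alpha$.*

**Proof.** Let $z_T$ realize the maximum in (12). Along a subsequence, $v(z_T+\cdot)/a$ tends to a profile $u$, and the maximum tends to $\lambda(\alpha\cdot u,Q_r)$. By Lemma 7.2, $(u,\varphi)\le m(\varphi)$ for all $\varphi$. Hence $\lambda(\alpha\cdot u,Q_r)\le\Lambda_m(\alpha)$, and we let $r\to\infty$. The bound is uniform because, by (10), both sides are uniformly Lipschitz in $\alpha$. ∎

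### 4.2 Upper bound for continuous shear flows.

The event $\{\tau_{Q_{Ta}}\le T\}$ is negligible for $B$, and outside it $Y_T$ is bounded, by (10). Apply Chebyshev's inequality, Lemma 10 with zero drift, and Lemma 11. Along any sequence with $m_T\to m$, we get
$$\limsup\frac1T\log P_0[\alpha\cdot Y_T\ge t]\le\Lambda_m(\alpha)-t$$
for all $\alpha$ and $t$. Covering compact sets by half-spaces gives the upper bound of Proposition 9 for continuous $v$.

### 4.3 Upper bound in Theorem 4.

By (10), there is $R$ such that leaving $O=Q_{RTa}$ before time $2T$ is negligible. As above, it suffices to bound the probabilities of half-spaces. Fix $\alpha\in\mathbb R^{d+1}$ and a small rational $\epsilon>0$. Put $r=\epsilon^{-1/2}$ and $r'=r/\epsilon$.

**Step 1. Peaks and crossings are rare.**
Choose $n\ge1$ such that the sum of the terms $j>n$ in (6) has variance at most $\epsilon^2$. For large $T$, this sum is at most $C\epsilon a$ on $Q_{T^3}$.

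Call a lattice point $z\in Q_{2RTa}$ *bad* if at least one of the following holds:

* $\sup_{z+Q_r}|V_0|>\epsilon a$;
* $\sup_{z+Q_r}|v_j\circ\pi_j|>\epsilon a/n$ for two different indices $j\le n$.

We count the bad points in a cube $x+Q_\ell$, with $\ell$ fixed and $T$ large. By Lemma 6, applied to the components of $V_0$, there are $o(\ell)$ points of the first kind.

By the same lemma, the part of the cube where $|v_j\circ\pi_j|>\epsilon a/n$ is covered by $O(\ell^{1/4})$ tubes of unit width parallel to $e_j$. Two such tubes with different directions meet in a set of bounded diameter. Applying this to a slightly larger cube, we find $O(\ell^{1/2})$ points of the second kind.

Therefore, for any $\eta>0$, there is $\ell>2r'$ such that, for large $T$,
$$\text{every cube }x+Q_\ell\text{ contains at most }\eta\ell\text{ bad points.} \tag{14}$$

**Step 2. A substitute for $\alpha\cdot x$.**
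The set
$$\mathcal C=\{p:\bar\Lambda(p)\le\bar\Lambda(\alpha)+\epsilon,\ |p|\le|\alpha|+1\}$$
is a compact symmetric convex neighborhood of $0$, and it contains $\alpha$. Thus $\|x\|=\max_{p\in\mathcal C}p\cdot x$ is a norm, and $\|x\|\ge\alpha\cdot x$.

Let $\mathcal H$ be the union of the cubes $z+Q_{r'}$ with $z$ bad. Define $\phi_0(x)$ as the infimum, over polygonal paths from $0$ to $x$, of the $\|\cdot\|$-length of the part of the path outside $\mathcal H$. Then $\nabla\phi_0\in\mathcal C$ almost everywhere, and $\nabla\phi_0=0$ on $\mathcal H$. We claim that, if $\eta$ is small enough,
$$\phi_0(x)\ge(1-\epsilon)\|x\|-C\ell .$$

To see this, cut a path each time it exits the cube of half-side $\ell/2$ centered at the previous cut. Consider a complete piece, from $x'$ to $x''$, so that $\|x''-x'\|\ge c\ell$. Pick $p\in\mathcal C$ with $p\cdot(x''-x')=\|x''-x'\|$. The image of the piece under $x\mapsto p\cdot x$ contains an interval of this length. By (14), the image of its part inside $\mathcal H$ has measure at most $Cr'\eta\ell$. So its length outside $\mathcal H$ is at least $(1-\epsilon)\|x''-x'\|$ when $\eta$ is small. Summing over the pieces proves the claim.

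The smooth function $\phi=\phi_0\star\kappa_{r'/2}$ now satisfies
$$\nabla\phi\in\mathcal C,\qquad|\nabla^2\phi|\le C/r',\qquad\phi(x)-\phi(0)\ge(1-\epsilon)\alpha\cdot x-O(1).$$
Moreover, $\nabla\phi=0$ on $z+Q_r$ for each bad $z$.

**Step 3. Conclusion.**
Let $q=V\cdot\nabla\phi/a$. By Itô's formula,
$$(1-\epsilon)\frac{\alpha\cdot X_T}a\le\int_0^Tq(X_s)ds+\frac1a\int_0^T\nabla\phi(X_s)\cdot dW_s+o(T).$$
Outside a negligible event, the stochastic term is at most $\epsilon T$.

Consider a cube $z+Q_r$ which meets $O$. If $z$ is bad, then $q=0$ on it. Otherwise, there is $j\le n$ such that on this cube
$$\big|q-\beta\,v_j\circ\pi_j/a\big|\le C\epsilon,\qquad\text{where }\beta=e_j\cdot\nabla\phi(z).$$
Here $C$ does not depend on $\epsilon$. If (6) contains no shear, we simply have $|q|\le C\epsilon$.

Slice the test functions by hyperplanes orthogonal to $e_j$, and apply Lemmas 11 and 7.1 to $v_j$. Since $\nabla\phi(z)\in\mathcal C$, we get, uniformly in $z$,
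$$\lambda(q,z+Q_r)\le\Lambda^{(j)}(\beta)+C\epsilon+o(1)\le\bar\Lambda(\alpha)+C'\epsilon+o(1).$$
By (12) and Lemma 10,
$$\limsup_{T\to\infty}\frac1T\log P_0[\alpha\cdot X_T\ge tTa]\le\bar\Lambda(\alpha)-(1-\epsilon)t+C\epsilon .$$
Letting $\epsilon\to0$ gives the upper bound. ∎

## 5. Proof of the lower bounds.

The next lemma is the convexity argument of [4], in the form we need.

**Lemma 12.** *Let $Z_T$ be random vectors. Let $\mathcal P$ be a nonempty set of pairs $(y,c)$, with $y$ bounded and $c\ge0$. Let $\Gamma$ be a finite convex function such that $\sup_{\mathcal P}(\alpha\cdot y-c)\ge\Gamma(\alpha)$ for a dense set of $\alpha$. Suppose that*
$$\liminf\frac1T\log P[|Z_T-y|<\epsilon]\ge-c\quad\text{for all }\epsilon>0 \tag{15}$$
*whenever $(y,c)$ is a convex combination of points of $\mathcal P$ with rational weights. Then the large deviations lower bound holds with rate function $\Gamma^*$.*

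**Proof.** The set of pairs satisfying (15) is closed, and stable under increasing $c$. It therefore contains the closed convex hull of $\mathcal P+\{0\}\times\mathbb R^+$. This hull is the epigraph of the Legendre transform of $\alpha\mapsto\sup_{\mathcal P}(\alpha\cdot y-c)$. The latter function is continuous, so it dominates $\Gamma$ everywhere. ∎

### 5.1 Lower bound for continuous shear flows.

Let $m_T\to m$ along a sequence. It suffices to prove the bound along some subsequence of any given subsequence.

For rational $\alpha$, and $f$ in a countable dense subset of $\mathcal F$, let $z_T$ maximize $v_{\alpha f^2}$ over $\mathbb Z^d\cap Q_w$. After a diagonal extraction, $v(z_T+\cdot)/a$ converges for each $(\alpha,f)$ to a profile $u$. By Lemma 7.2, $\alpha\cdot(u,f^2)=m(\alpha f^2)$. We may thus use Lemma 12 with $\Gamma=\Lambda_m$, and with $\mathcal P$ the set of pairs $((u,f^2),\mathcal E(f))$.

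Take $n$ of these pairs, with data $z_{i,T},u_i,f_i$ and weights $t_i>0$. Let $r>2$ be such that all the $f_i$ are supported in $Q_r$. The Donsker–Varadhan lower bound [11] states that
$$\liminf_{t\to\infty}\frac1t\log\inf_{x\in Q_1}P_x\Big[\tau_{Q_r}>t,\ \Big|\frac1t\int_0^tu_i(B_s)ds-(u_i,f_i^2)\Big|<\epsilon\Big]\ge-\mathcal E(f_i).$$

Split $[0,T]$ into intervals of lengths $t_iT$. During the first $w$ units of time of the $i$-th interval, we send $B$ to $z_{i,T}+Q_1$ without leaving $Q_T$. From any point of $Q_{2w}$ this has probability at least $e^{-Cw}$, and by (10) it contributes $o(1)$ to $Y_T$. During the rest of the interval, we impose the event above, translated by $z_{i,T}$.

By the Markov property, this scenario has probability at least $\exp(-T\sum_it_i\mathcal E(f_i)-o(T))$. It forces $|Y_T-\sum_it_i(u_i,f_i^2)|\le\epsilon+o(1)$. This is (15), so Proposition 9 is proved for continuous $v$.

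### 5.2 Theorem 4: profiles and stream functions.

If (6) contains no shear, then $\bar\Lambda^*$ is infinite away from $0$, and the lower bound follows from the upper bound. We assume from now on that there is at least one shear.

Fix an index $j$. Write $e=e_j$, $v=v_j$, $K=K_j$, and $x=(\bar x,x_e)$ with $\bar x=\pi_jx$ and $x_e=x\cdot e$. Then
$$V(x)=v(\bar x)e+U(x),$$
where $U$ is divergence free and independent of $v$.

Call $f$ *admissible* if $\|f\|_2=1$, $\sigma(f^2)>0$, and for some $r$ the function $f$ is smooth on $\bar D_r$, positive in $D_r$, zero elsewhere, and harmonic in $D_r$ near $\partial D_r$.

Such functions are dense among the nonnegative normalized functions of $H^1$. Indeed, start from a nonnegative element of $C_c^\infty(D_r)$, and add a small multiple of the Green potential in $D_r$ of a nonnegative bump. If $\sigma(f^2)=0$, add $tg$, where $g$ is a bump narrow enough that $\sigma(g^2)>0$. Then $\sigma((f+tg)^2)^2$ is a nonzero polynomial in $t$, so it is positive for small $t>0$. Consequently, the supremum defining $\Lambda^{(j)}$ may be taken over a countable family of admissible functions.

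For $f$ in this family, and $\mathsf g$ a centered Gaussian density with rational variance, set
$$\varphi=\pm f^2\star\mathsf g,\qquad u=\sqrt{2d}\,\frac{K\star\varphi}{\sigma(\varphi)},\qquad y=(u,f^2).$$
The function $u$ is real analytic. Since $\hat{\mathsf g}>0$, we have $y\ne0$. Moreover, $y\to\pm\sqrt{2d}\,\sigma(f^2)$ as the variance tends to $0$. We may therefore use Lemma 12 with $\Gamma=\bar\Lambda$, and with $\mathcal P$ the countable set of pairs $(ye_j,\mathcal E(f))$ obtained from all $j$.

**Lemma 13.** *The following holds $\nu$-a.s. If $z_T\in\mathbb Z^d\cap Q_{T\log T}$ and $v_\varphi(z_T)\ge(\sqrt{2d}\,\sigma(\varphi)-o(1))a$, then $v(z_T+\cdot)/a\to u$ locally uniformly.*

**Proof.** Let $u'$ be a limit point and let $\varphi'\in\mathcal S$. By Lemma 7,
$$(u',\varphi+t\varphi')\le\sqrt{2d}\,\sigma(\varphi+t\varphi')$$
for all real $t$, with equality at $t=0$. Differentiating at $t=0$ gives $(u',\varphi')=(u,\varphi')$. ∎

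For $\psi:\mathbb R^{d+1}\to\mathbb R^d$, define the divergence free field
$$\mathcal D\psi=(-\partial_e\psi,\ \operatorname{div}_{\bar x}\psi).$$

**Lemma 14.** *The field $U$ is ergodic. For each $\delta>0$, there is a smooth field $\psi$, which is a translation covariant function of $U$, such that $\langle|U-\mathcal D\psi|^2\rangle\le\delta$. Moreover, $\psi$ and all its derivatives are bounded by deterministic constants.*

**Proof.** Under our assumptions, each $|K_i|^2$, $i\ge0$, has mean value zero over large cubes. By Wiener's lemma, the spectral measure of $U$ has no atom. A stationary Gaussian field with this property is ergodic [1].

This measure does not charge $e^\perp$ either. If the contribution of $V_0$ did, the mean of $\operatorname{tr}K_0(te)$ over $|t|\le\ell$ would have a positive limit. By (3), we would get $N_{K_0}(\gamma,\ell)\ge c\ell$ for some $\gamma$, which is excluded. The same argument applies to $K_i(t\pi_ie)$ for $i\ne j$, since $\pi_ie\ne0$.

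Let $U'$ be the part of $U$ with frequencies in $\{|\xi\cdot e|\ge\gamma,\ |\xi|\le1/\gamma\}$. It is close to $U$ in $L^2(\nu)$ for small $\gamma$. The field $\psi'=-\partial_e^{-1}\pi_jU'$ is smooth, stationary and Gaussian. Since $\operatorname{div}U'=0$, it satisfies $\mathcal D\psi'=U'$.

Truncate the components of $\psi'$ at a high level, then convolve with a narrow mollifier. This changes the gradient by an arbitrarily small amount in $L^2(\nu)$, and produces $\psi$. ∎

### 5.3 Following one channel.

We keep $f,r,u,y,\psi$ as above, and put $\Xi=|U-\mathcal D\psi|^2$. Let $R\ge5|y|$ and $L=RT'a_{T'}$. The next lemma is deterministic: it concerns a fixed field $V$ satisfying (10).

**Lemma 15.** *Let $0<\theta\le1$. For each $T$, let $t$ belong to a fixed compact subset of $]0,2[$, and let $p\in\mathbb R^{d+1}$ and $z\in\mathbb R^d$ satisfy $|p|\le L/2$ and $|\bar p-z|\le2\sqrt d\,w$. Assume that*
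$$v(z+\cdot)/a\to u\ \text{ uniformly on }D_r,\qquad\int_{(z+D_r)\times[-L,L]}\Xi\,dx\le\theta\,Ta .$$
*Then, for every $\epsilon>0$, uniformly in $|x-p|\le3\sqrt d\,w$,*
$$P_x\Big[\exists s:\ |s-tT|\le\epsilon T,\ |X_s-p-tTay\,e|\le3\sqrt d\,w\Big]\ge e^{-T\left(t\mathcal E(f)+C\sqrt\theta+o(1)\right)} .$$
*The constant $C$ depends only on $f,u,R$.*

**Proof.** The event increases with $\epsilon$. It is therefore enough to prove the bound for small $\epsilon$, with $(t+\epsilon)\mathcal E(f)$ in place of $t\mathcal E(f)$. We translate the coordinates so that $z=0$, and work in the tube $\Sigma=D_r\times\mathbb R$. In Steps 1 to 4, the constants depend only on $f,u,R$ unless otherwise stated. The terms $o(1)$ may depend on all the data, and are uniform on $\Sigma$.

**Step 1. A drift with a known invariant density.**
Let $h=\nabla f/f$. The zero set of $u$ is closed and has measure zero. We can therefore choose $\chi\in C_c^\infty(D_r\setminus\{u=0\})$, with $0\le\chi\le1$, such that
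$$\int(1-\chi)^2\big(|\nabla f|^2+\|\mathcal D\psi\|_\infty^2f^2\big)\,d\bar x\le\theta .$$
With $F=\chi f^2$, define a density and a flux by
$$\rho=f^2+\frac{\nabla F\cdot\psi}{au},\qquad\Phi=f^2v\,e+\mathcal D(F\psi).$$
Then $\rho=(1+o(1))f^2$ and $\operatorname{div}\Phi=0$. A direct computation gives
$$\Phi-\rho v\,e=F\,\mathcal D\psi+(\nabla F\cdot\psi)\Big(1-\frac v{au}\Big)e .$$
Since $f$ and $|u|$ are bounded below on the support of $\chi$, it follows that
$$b^\pm:=\frac{\frac12\nabla\rho\pm\Phi}\rho=h\pm(v\,e+\chi\mathcal D\psi)+o(1).$$

Let $P^\pm$ be the laws of the diffusions in $\Sigma$ with generators $\mathcal L^\pm=\frac12\Delta+b^\pm\cdot\nabla$. The function $\mathcal L^\pm(1/f)$ vanishes near $\partial\Sigma$ and is bounded elsewhere, so these diffusions never reach $\partial\Sigma$.

Because $\operatorname{div}\Phi=0$, the Dirichlet realizations of $\mathcal L^+$ and $\mathcal L^-$ on smooth relatively compact subdomains are adjoint in $L^2(\rho\,dx)$. By exhaustion, the Green operators of the two diffusions are in duality with respect to $\rho\,dx$.

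**Step 2. Averaging.**
For $\zeta\in C^\infty(\bar D_r)$, there is $g\in C^\infty(\bar D_r)$ such that
$$\tfrac12\Delta g+h\cdot\nabla g=\zeta-(\zeta,f^2).$$
Indeed, $f$ is the Dirichlet ground state of $\frac12(\Delta-\Delta f/f)$, whose potential is smooth with compact support in $D_r$. The Fredholm alternative solves the Dirichlet problem for this operator with right-hand side $f(\zeta-(\zeta,f^2))$. We divide the solution by $f$, whose normal derivative does not vanish by Hopf's lemma.

Consider the perturbed test function
$$\tilde g=g+\frac{\chi\,\nabla g\cdot\psi}{au}.$$
The term $\mp\chi\nabla g\cdot\partial_e\psi$ in $\mathcal L^\pm g$ is cancelled, up to $o(1)$, by the action of $\pm v\,\partial_e$ on the correction. Hence $\mathcal L^\pm\tilde g=\zeta-(\zeta,f^2)+o(1)$. By Itô's formula, under $P^\pm$ and from any starting point,
$$\int_0^s\zeta(\bar X_{s'})ds'=s\big((\zeta,f^2)+o(1)\big)+M_s+O(1).$$
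Here $M$ is a continuous martingale with quadratic variation at most $Cs$. For large $T$, the constants depend only on $f$ and $\zeta$. Taking $\zeta=u$, we get, with another such martingale,
$$\frac{(X_s-X_0)\cdot e}a=\pm s\,(y+o(1))+M_s+O(1). \tag{16}$$

**Step 3. A bound on the occupation measure.**
Let $\Sigma_0=D_r\times[p_e,p_e+a]$. Since $y\ne0$, (16) gives $P^-_x[X_s\in\Sigma_0]\le Ce^{-cs}$ for $x\in\Sigma_0$. By the strong Markov property, the mean time spent in $\Sigma_0$ under $P^-_x$ is at most $C$, for every $x\in\Sigma$.

Let $\rho_0$ be the probability measure proportional to $\rho1_{\Sigma_0}dx$. The normalizing mass is $(1+o(1))a$. By duality, for every $\Upsilon\ge0$,
$$E^+_{\rho_0}\int_0^\infty\Upsilon(X_s)\,ds\le\frac Ca\int_\Sigma\Upsilon f^2\,dx .$$

**Step 4. The entropy cost.**
Let $\tau$ be the minimum of $(t+\epsilon)T$ and the exit time from $D_r\times]-L,L[$. Write
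$$b^+-V=\chi h+\mathcal R+o(1),\qquad\mathcal R=(1-\chi)(h-\mathcal D\psi)+(\mathcal D\psi-U).$$
By Step 3, the choice of $\chi$ and the assumption on $\Xi$,
$$E^+_{\rho_0}\int_0^\tau|\mathcal R(X_s)|^2ds\le C\theta T .$$
By Step 2 with $\zeta=|\chi h|^2$,
$$E^+_{\rho_0}\int_0^\tau|\chi h|^2(\bar X_s)\,ds\le2(t+\epsilon)T\mathcal E(f)+o(T).$$
The relative entropy of $P^+_{\rho_0}$ with respect to $P_{\rho_0}$, up to time $\tau$, is therefore at most
$$H=T\big((t+\epsilon)\mathcal E(f)+C\sqrt\theta+o(1)\big).$$

Let $\mathcal A$ be the event that $X_s\cdot e=p_e+tTay$ for some $s<\tau$ with $|s-tT|\le\epsilon T/2$. By (16) and the choice of $R$, $P^+_{\rho_0}[\mathcal A]\to1$. The entropy inequality gives
$$\log P_{\rho_0}[\mathcal A]\ge-\frac{H+\log2}{P^+_{\rho_0}[\mathcal A]}=-H-o(T).$$

**Step 5. Entering the channel.**
Let $\Pi(x')=P_{x'}[\mathcal A]$, and let $|x-p|\le3\sqrt d\,w$. Consider Brownian motion started at $x$ and killed on leaving $Q_{T^2}$. Its density at time $w$ is at least $e^{-Cw}$ on $\Sigma_0$. By (13) and Hölder's inequality, for each $\beta>1$,
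$$e^{-Cw}P_{\rho_0}[\mathcal A]\le E_x^W\big[\Pi(X_w);\tau_{Q_{T^2}}>w\big]\le e^{C_\beta a^2w}\big(E_x\Pi(X_w)\big)^{1/\beta}.$$
By the Markov property, the probability in the lemma is at least $E_x\Pi(X_w)$ for large $T$. Since $a^2w=o(T)$, we conclude by letting $\beta\downarrow1$. ∎

### 5.4 Choosing and chaining the channels.

We now check (15) for $X_T/(Ta)$. Take $n$ points $(y_ie^i,\mathcal E(f_i))$ of $\mathcal P$, where $e^i=e_{j_i}$, and rational weights $t_i>0$ with sum $1$. Let $\varphi_i,u_i,r_i$ be the associated data, and let $R=5\max_i|y_i|$.

Fix a small rational $\eta>0$. For each $i$, apply Lemma 14 in the direction $e^i$ with $\delta=\eta^{n+1}$, and call $\Xi_i$ the resulting field $\Xi$. Below, the constants do not depend on $\eta$. Only countably many choices are involved, so the exceptional $\nu$-null sets can be discarded together.

**Step 1. A polygonal line along which the $\Xi_i$ are small.**
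For $\mathbf s\in[0,2]^n$, put
$$p_i(\mathbf s)=Ta\sum_{l\le i}s_ly_le^l,\qquad p_0=0 .$$
Let $\Theta_i(\mathbf s)$ be the average of $\Xi_i$ over the cylinder with center $p_{i-1}(\mathbf s)$, axis $e^i$, half-length $2L$ and radius $3\sqrt d\,w$.

Let $\mathbb V_i$ be the span of $e^1,\dots,e^i$. Choose $\mathbf s$ uniformly, then a point uniformly in the cylinder. This point lies in
$$\mathcal K_T=\{x'+x'':\ x'\in\mathbb V_i,\ |x'|\le CTa,\ x''\perp\mathbb V_i,\ |x''|\le3\sqrt d\,w\}.$$
Its density is at most $C/\operatorname{Leb}(\mathcal K_T)$. Indeed, the sum of the center and of the axial displacement has density at most $C(Ta)^{-\dim\mathbb V_i}$ on $\mathbb V_i$. The transverse displacement is independent of this sum, and its projection on $\mathbb V_i^\perp$ has density at most $Cw^{-\dim\mathbb V_i^\perp}$.

We now use Tempelman's ergodic theorem [14, Chapter 6]. It says that the averages of an integrable ergodic field over an increasing sequence of bounded convex sets, with inradii tending to infinity, converge a.s. to its mean. Applied to the sets $\mathcal K_{T'}$, it gives, $\nu$-a.s. for large $T$,
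$$\int_{[0,2]^n}\sum_i\Theta_i(\mathbf s)\,d\mathbf s\le C\eta^{n+1}.$$
Hence there is $\mathbf s=\mathbf s(T)$ such that $|s_i-t_i|\le\eta$ and $\Theta_i(\mathbf s)\le C\eta$ for all $i$. We fix it, and write $p_i=p_i(\mathbf s)$. Note that $|p_i|\le L/2$.

**Step 2. A channel near each side of the line.**
Fix $i$, and tile $(e^i)^\perp\simeq\mathbb R^d$ by cubes of side $\lfloor T'/\log^2T'\rfloor$. At most $(\log T')^C$ tiles meet $Q_L$. In each of them, rank the lattice points $z$ according to
$$I(z)=\int_{(z+D_{r_i})\times[-L,L]}\Xi_i\,dx,$$
and let $S$ be the half with the smallest values.

These sets depend on $T$ only through $T'$, and they are independent of $v_{j_i}$. We apply Lemma 7.1 conditionally on them, then a union bound and Borel–Cantelli. We find that, $\nu$-a.s., each $S$ contains a point $z$ with
$$(v_{j_i})_{\varphi_i}(z)\ge(\sqrt{2d}\,\sigma(\varphi_i)-o(1))a,$$
uniformly over the tiles.

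Let $z_i$ be such a point in the tile containing $\pi_{j_i}p_{i-1}$. By Lemma 13, $v_{j_i}(z_i+\cdot)/a\to u_i$. Moreover, $I(z_i)$ is at most twice the average of $I$ over the tile, so that
$$I(z_i)\le CL\,\Theta_i(\mathbf s)\le C\eta\,Ta .$$

**Step 3. Conclusion.**
For each $i$, Lemma 15 applies with $p=p_{i-1}$, $z=z_i$, $t=s_i$, $\theta=C\eta$ and $\epsilon=\eta$. We combine these $n$ bounds by the strong Markov property. With $P_0$-probability at least
$$\exp\Big(-T\Big(\sum_it_i\mathcal E(f_i)+C\sqrt\eta+o(1)\Big)\Big),$$
the diffusion comes within distance $3\sqrt d\,w$ of $p_n$ at some time $s$ with $|s-T|\le2n\eta T$.

By (10), outside a negligible event, $|X_s-X_T|\le Ca|s-T|+\eta Ta$ for all $s\le2T$. The same lower bound therefore holds for the probability that
$$\Big|\frac{X_T}{Ta}-\sum_it_iy_ie^i\Big|\le C\eta .$$
Letting $\eta\to0$ gives (15), and Lemma 12 completes the proof of Theorem 4. ∎

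## 6. The general shear flow.

It remains to prove Proposition 9 under (D) alone.

**Step 1. Definition of the integral.**
Let $\Psi=(1-\frac12\Delta)^{-1}v$. By (D), $\Psi$ and $\nabla\Psi$ are stationary Gaussian fields with finite variance. Thus $\Psi\in W^{1,2d}_{\rm loc}$ almost surely, and $\Psi$ is continuous by Sobolev's embedding. We define
$$\int_0^tv(B_s)ds=\int_0^t\Psi(B_s)ds+\Psi(B_0)-\Psi(B_t)+\int_0^t\nabla\Psi(B_s)\,dB_s . \tag{17}$$
The stochastic integral makes sense because, by Hölder's inequality, every $q\ge0$ satisfies
$$\sup_xE_x\int_0^1q(B_s)ds\le C\sup_{z\in\mathbb Z^d}\|q\|_{L^d(z+Q_1)} . \tag{18}$$

For the smooth field $v\star\kappa_\delta$, (17) is Itô's formula. Put $\tilde\Psi=\Psi-\Psi\star\kappa_\delta$. By (D),
$$\varsigma_\delta^2:=\langle|\tilde\Psi(0)|^2+|\nabla\tilde\Psi(0)|^2\rangle\to0\qquad(\delta\to0).$$
By stationarity, (17) is therefore the $L^2(\nu\otimes P_0)$ limit of the mollified integrals.

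**Step 2. Exponential approximation.**
Let $\delta$ be rational, and let $Y_T^\delta$ correspond to $v\star\kappa_\delta$. We may assume $\varsigma_\delta>0$. By Jensen's inequality, for $p\ge2d$, the $L^p(\nu)$ norm of $\|\tilde\Psi\|_{W^{1,2d}(Q_1)}$ is at most $C\varsigma_\delta\sqrt p$. This variable thus has a Gaussian tail. As in Lemma 5, $\nu$-a.s. for large $T$,
$$\max_{z\in\mathbb Z^d\cap Q_{T^3}}\|\tilde\Psi\|_{W^{1,2d}(z+Q_1)}\le C\varsigma_\delta a .$$

Write $Ta(Y_T-Y_T^\delta)$ using (17), with $\tilde\Psi$ in place of $\Psi$. Exiting $Q_{T^2}$ before time $T$ is negligible. If no exit occurs, the first three terms are bounded by $C\varsigma_\delta Ta$.

Let $M$ be a component of the last term, stopped on leaving $Q_{T^2}$. Let $\beta=\pm c/(\varsigma_\delta a)$ and $q=2\beta^2|\nabla\tilde\Psi|^21_{Q_{T^2}}$. For $c$ small, independent of $\delta$, the left side of (18) is at most $1/2$. The Cauchy–Schwarz inequality and Khasminskii's lemma give
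$$E_0e^{\beta M_T}\le\Big(E_0e^{\int_0^Tq(B_s)ds}\Big)^{1/2}\le2^{(T+1)/2}.$$
Consequently, for all $\epsilon>0$,
$$\limsup_{T\to\infty}\frac1T\log P_0\big[|Y_T-Y_T^\delta|>C\varsigma_\delta+\epsilon\big]\le1-\frac{c'\epsilon}{\varsigma_\delta}.$$
So the $Y_T^\delta$ are exponentially good approximations of $Y_T$. Each $Y_T^\delta$ is bounded outside a negligible event, so $Y_T$ is also exponentially tight.

**Step 3. Identifying the rate function.**
Let $m_T\to m$ along a sequence. The seminorms associated with $v\star\kappa_\delta$ then converge to $m^\delta(\varphi)=m(\varphi\star\kappa_\delta)$. By Sections 4.2 and 5.1, $Y^\delta_T$ satisfies the principle with rate $\Lambda_{m^\delta}^*$. By [10, Theorem 4.2.16] and exponential tightness, $Y_T$ satisfies the full principle with rate
$$y\mapsto\sup_{\epsilon>0}\ \liminf_{\delta\to0}\ \inf_{|y'-y|<\epsilon}\Lambda_{m^\delta}^*(y'). \tag{19}$$

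Since $m$ is a continuous translation invariant seminorm, $m^\delta\le m$ and $m^\delta\to m$. Hence $\Lambda_{m^\delta}\to\Lambda_m$ pointwise. Pointwise convergence of finite convex functions to a finite limit implies epi-convergence of their Legendre transforms [16, Theorems 7.17 and 11.34]. So (19) equals $\Lambda_m^*$, which proves Proposition 9. ∎

## 7. Sharpness of the assumptions.

We prove the two parts of Proposition 3.

**Proof of 1.** Let $Z(\xi)=\int_0^1e^{i\xi\cdot B_s}ds$. Given $B$, the mollified integral is a centered Gaussian vector whose covariance has trace
$$S_\delta=\int|\hat\kappa(\delta\xi)|^2|Z(\xi)|^2\mu(d\xi).$$
We have
$$E_0|Z(\xi)|^2=2\int_0^1(1-s)e^{-s|\xi|^2/2}ds\ge\frac c{1+|\xi|^2}.$$
If (D) fails, Fatou's lemma gives $E_0S_\delta\to\infty$.

On the other hand, Itô's formula for $e^{i\xi\cdot B_s}$ and Burkholder's inequality give $E_0|Z(\xi)|^4\le C(1+|\xi|^2)^{-2}$. By Minkowski's inequality, $E_0S_\delta^2\le C(E_0S_\delta)^2$. The Paley–Zygmund inequality then yields $P_0[S_\delta\ge\frac12E_0S_\delta]\ge c$, which rules out tightness. ∎

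**Proof of 2.** Let $n_l=l!$, and let $\mathcal G$ be the set of integers in $\bigcup_{l\ge3}\,]n_l,(1+\eta)n_l]$. Define
$$K(x)=\prod_{i\ge1,\ i\notin\mathcal G}\cos^2(\pi2^{-i}x).$$
This is the characteristic function of a bounded symmetric random variable. It is therefore the covariance of a stationary Gaussian field with smooth paths.

**Step 1. Level sets of $K$.**
If the binary digits of $x\ge0$ with weights $2^{i-1}$ and $2^{i-2}$ differ, then $\cos^2(\pi2^{-i}x)\le1/2$. For $x$ uniform in $[0,2^n[$, these events, $1\le i\le n$, are independent and have probability $1/2$. If $K(x)>\gamma$, at most $\log_2(1/\gamma)$ of those with $i\notin\mathcal G$ occur. With $g_n=|\mathcal G\cap[1,n]|$ and $\gamma<1$, we obtain
$$N_K(\gamma,2^n)\le2^{g_n+1}(n+1)^{\log_2(1/\gamma)} .$$
Since $g_n\le\frac\eta{1+\eta}n+o(n)$, we have $N_K(\gamma,\ell)=O(\ell^\eta)$. As $\eta<1$, the field is ergodic, by the argument of Lemma 14.

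**Step 2. The sequence $T=2^{n_l}$.**
We have $g_{n_l+2}=o(n_l)$, so that $N_K(\gamma,4T)=T^{o(1)}$. By (4), the proof of Lemma 7.1 applies along this sequence. Thus $m_T\to\sqrt2\,\sigma$, and $\Lambda_T\to\Lambda$ by Lemma 8.

**Step 3. The sequence $T=2^{(1+\eta/2)n_l}$.**
Write each $z\in\mathbb Z\cap Q_T$ as $z'+x$, with $0\le z'<2^{n_l}$ and $x\in2^{n_l}\mathbb Z$. The factors of $K(x)$ with $i\le n_l$ equal $1$, and $|x|\le2T$. Hence
$$1-K(x)\le\sum_{i>(1+\eta)n_l}(\pi2^{-i}x)^2\le C2^{-\eta n_l}.$$
So $v_\varphi(z)-v_\varphi(z')$ has variance $o(1)$, uniformly in $z$. Applying (8) to these differences and to the $2^{n_l}$ variables $v_\varphi(z')$, we get
$$m_T(\varphi)\le\vartheta\sqrt2\,\sigma(\varphi)+o(1),\qquad\vartheta=(1+\eta/2)^{-1/2}<1 .$$
By Lemma 8 and convexity, $\limsup\Lambda_T(\alpha)\le\Lambda(\vartheta\alpha)\le\vartheta\Lambda(\alpha)$ along this sequence.

Since $\Lambda(\alpha)>0$ for large $\alpha$, Steps 2 and 3 show that $\Lambda_T$ does not converge. By Theorem 2, $\nu$-a.s. no large deviations principle holds. ∎
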